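\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\La{\mathcal{L}}
\def\eps{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\dist}{\operatorname{dist}}

\title{A minimum principle for the type of an indeterminate moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order, the type and the Phragm\'en--Lindel\"of indicator of an arbitrary indeterminate Hamburger moment problem from its recurrence coefficients. The growth of the orthonormal polynomials at a non-real point is exactly the minimum of an explicit sum of positive terms, and also the supremum of a dual sum. No regularity is assumed. The general estimates in the literature hold up to constant factors and therefore do not give the type.

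The main idea is that an increasing family of indefinite Hermitian forms has majorants lying on one geodesic. This works for canonical systems of any size. It shows that the usual upper estimate for the monodromy matrix is always sharp up to the factor $\sqrt2$. It also gives an exact formula for Szeg\H{o}'s logarithmic integral, and a matrix version of the Szeg\H{o} theorem of Bessonov and Denisov.
\end{abstract}

\section{Introduction and results}

The orthonormal polynomials $P_n$ of a Hamburger moment problem and the polynomials $Q_n$ of the second kind solve
\begin{equation}\label{rec}
zr_n=b_nr_{n+1}+a_nr_n+b_{n-1}r_{n-1},\quad n\ge0,
\end{equation}
where $a_n\in\R$, $b_n>0$, $b_{-1}=1$, and $P_{-1}=Q_0=0$, $P_0=-Q_{-1}=1$. In the indeterminate case the entries $A,B,C,D$ of the Nevanlinna matrix $N$ have a common order $\rho\le1$, type $\tau$ and indicator $h$, see \cite{BP}. Berg and Szwarc \cite{BS1,BS2} considered the problem of finding these quantities from $(a_n),(b_n)$ without computing $N$.

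The test case was Valent's conjecture about birth and death processes with polynomial rates. Romanov \cite{Ro} found the order. Berg and Szwarc \cite{BS2} expressed the type by multi-zeta values, and Bochkov \cite{Bo} evaluated it. For general coefficients the strongest results known to us are those of Langer, Reiffenstein and Woracek \cite{LRW}, see also the survey \cite{RW}. They determine $\log|D(ir)|$ up to universal factors, which settles the order. As the authors point out, the factors cannot be brought close to each other by their method, so the type and the asymptotics of the spectrum are left open.

We shall replace such estimates by an identity. Throughout, $z=x+iy$. For $y>0$ define
$$
\A(z)=\arsinh\Big(y\sum_{n=0}^\infty\big(|P_n(z)|^2+|Q_n(z)|^2\big)\Big).
$$
This number is finite precisely in the indeterminate case. The maps
$$
\phi_n(\zeta)=x-a_n-b_{n-1}^2/\zeta
$$
preserve the upper half-plane $\C^+$. Let $\dist$ be the hyperbolic distance in $\C^+$, so that $\cosh\dist(\zeta,w)=1+|\zeta-w|^2/(2\Im\zeta\Im w)$.

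\begin{thm}\label{main1}
For all recurrence coefficients and all $z\in\C^+$ we have
\begin{equation}\label{min}
\A(z)=\min\ \sum_{n=0}^\infty2\arsinh
\sqrt{\frac{|\zeta_{n+1}-\phi_n(\zeta_n)|^2+y^2}{4\Im\zeta_{n+1}\,\Im\phi_n(\zeta_n)}}\,,
\end{equation}
where the minimum is over all sequences $(\zeta_n)$ in $\C^+$ with $\zeta_0=i$. Moreover, $\A(z)$ is the supremum of
\begin{equation}\label{max}
\sum_{n=0}^{k-1}\Big[\log\Big(1+\frac{y}{\Im\phi_n(w_n)}\Big)-\dist\big(w_{n+1},\phi_n(w_n)+iy\big)\Big]-\log\frac{1+|w_0|^2}{2\Im w_0}
\end{equation}
over all $k\ge1$ and $w_0,\ldots,w_k\in\C^+$.
\end{thm}

\begin{cor}\label{cor}
In the indeterminate case, with $\A$ given by \eqref{min},
$$
\rho=\limsup_{r\to\infty}\frac{\log\A(ir)}{\log r}.
$$
If $0<\rho<1$, the following statements hold.
\begin{enumerate}
\item[\rm(i)] $h(\theta)=\limsup_{r\to\infty}\A(re^{i\theta})/(2r^\rho)$ for $0<\theta<\pi$, and $\tau$ is the supremum of these numbers.
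\item[\rm(ii)] $h(\pi/2)\le\tau\le\sqrt2\,h(\pi/2)$, and $\sqrt2$ is the best constant valid for all moment problems.
\item[\rm(iii)] Let $\Delta>0$. The number of zeros of $D$ in $[-r,r]$ is $\sim\Delta r^\rho$ if and only if $\A(ir)\sim\pi\Delta r^\rho/\sin(\pi\rho/2)$.
\end{enumerate}
\end{cor}

\begin{rem}{\rm The answer is variational, and we do not claim a closed form in general. To use it one does not solve \eqref{rec}: every trial sequence in \eqref{min} gives an upper bound, every trial sequence in \eqref{max} gives a lower bound, and there is no gap. In particular, the problem is indeterminate if and only if the series in \eqref{min} converges for some sequence. In Section 7 two obvious trial sequences give the constant in Valent's conjecture.}
\end{rem}

Theorem~\ref{main1} is an instance of a principle for canonical systems. Let $j=\operatorname{diag}(I_d,-I_d)$, and let $H(t)\ge0$ be a locally integrable $2d\times2d$ matrix function. Define $W=W(t,z)$ by
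\begin{equation}\label{can}
\dot W=-izjHW,\quad W(0,z)=I.
\end{equation}
We always assume that $H$ is \emph{definite}, i.e., its integral over some compact interval is positive definite. Nevanlinna matrices are of this form with $d=1$, see Section 2. The size of $W$ is measured by
$$
\ell(W)=\sum_k|\log s_k|,
$$
where $s_k$ are the singular values of $W$. For $d=1$ and $|\det W|=1$ this is $2\log\|W\|$.

Let $\M$ be the set of matrices $G>0$ with $GjG=j$. By a \emph{path} we mean a locally absolutely continuous function $G(t)\in\M$. For a path we can write
$$
G^{-1/2}HG^{-1/2}=\begin{pmatrix}H_{11}&H_{12}\\H_{21}&H_{22}\end{pmatrix},\quad
\tfrac12G^{-1/2}\dot GG^{-1/2}=\begin{pmatrix}0&V\\V^*&0\end{pmatrix},
$$
and, with $\|\cdot\|_1$ denoting the trace norm, we put
\begin{equation}\label{lag}
\La_z(G)=\left\|\begin{pmatrix}yH_{11}&V-ixH_{12}\\V^*+ixH_{21}&-yH_{22}\end{pmatrix}\right\|_1.
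\end{equation}
For $d=1$ the set $\M$ is a hyperbolic plane, and
$$
\La_{iy}(G)=\sqrt{y^2(\tr G^{-1}H)^2+v^2},
$$
where $v$ is the hyperbolic speed of the path.

\begin{thm}\label{main2}
Let $H$ be definite and integrable on $[0,L]$. For $z\in\C^+$,
$$
\ell(W(L,z))=\min\Big\{\int_0^L\La_z(G)\,dt\ \Big|\ G(0)=G(L)=I\Big\}.
$$
\end{thm}

If a loss of $\sqrt2$ is acceptable, step functions are enough. For $G_0,G_1>0$ put $\delta(G_0,G_1)=\frac12\sum|\log\mu_k|$, where $\mu_k$ are the eigenvalues of $G_0^{-1}G_1$. Define
$$
K(r)=\inf\Big\{r\sum_{k=1}^n\tr\Big(G_k^{-1}\int_{t_{k-1}}^{t_k}H\,dt\Big)+\sum_{k=0}^n\delta(G_k,G_{k+1})\Big\},
$$
where $0=t_0<\cdots<t_n=L$, $G_k\in\M$ and $G_0=G_{n+1}=I$.

\begin{thm}\label{main3}
Under the same assumptions, for every $d$ and every $r>0$,
$$
\frac{K(r)}{\sqrt2}\le\ell(W(L,ir))\le\max_{|z|=r}\ell(W(L,z))\le K(r).
$$
\end{thm}

For $d=1$ the last inequality is the method of Romanov \cite{Ro} and of Pruckner and Woracek \cite{PW}. The first inequality shows that this method never loses more than a factor $\sqrt2$, in any dimension.

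The principle also determines Szeg\H{o}'s integral. Let $H$ be given on $[0,\infty)$. A \emph{Weyl function} is a function $m=i(I+s)(I-s)^{-1}$, where $s$ is an analytic $d\times d$ matrix function on $\C^+$ such that $j$ is non-positive on the range of $W(t,z)\binom{s(z)}{I}$ for all $t$ and $z$. The function $w(\lambda)=\Im m(\lambda+i0)$ is $\pi$ times the density of the absolutely continuous part of the corresponding spectral measure. With $d\omega_z=y\,d\lambda/(\pi|\lambda-z|^2)$, the entropy of $m$ is
$$
\K_m(z)=\log\det\Im m(z)-\int_\R\log\det w\,d\omega_z\in[0,\infty].
$$
Let $\sigma(H)$ be the sum of the moduli of the eigenvalues of $jH$.

\begin{thm}\label{main4}
For every definite $H$ on $[0,\infty)$ and $z\in\C^+$,
$$
\min_m\K_m(z)=\min_G\int_0^\infty\big(\La_z(G)-y\,\sigma(H)\big)\,dt.
$$
Here $m$ runs through the Weyl functions and $G$ through all paths. The integrand is non-negative, and both sides may be infinite.
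\end{thm}

The minimum can be eliminated when the eigenvalues of $jH$ are comparable. This covers all matrix Dirac systems, for which $H(t)\in\M$.

\begin{thm}\label{main5}
Suppose that the eigenvalues of $jH(t)$ have moduli in a fixed interval $[c_1,c_2]$ with $c_1>0$. Then the Weyl function is unique, and
$$
\int_\R\frac{\log\det w(\lambda)}{1+\lambda^2}\,d\lambda>-\infty
\iff
\sum_{n=0}^\infty\Big[\sigma\Big(\int_n^{n+2}\!H\,dt\Big)-\int_n^{n+2}\!\sigma(H)\,dt\Big]<\infty.
$$
\end{thm}

For real $2\times2$ systems this criterion is due to Bessonov and Denisov \cite{BD1,BD2}, who need no assumption on the eigenvalues. Their factorizations of $H$ correspond to our paths, and they bound the entropy from both sides. Damanik, Eichinger and Yuditskii \cite{DEY} have an exact sum rule for $d=1$, in a gauge which is defined through the solution of the system. As far as we know, the minimum principle is new for every $d$, and Theorem~\ref{main5} is new for $d>1$.

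For $d=1$ the proof has a simple picture. The Weyl circles are nested, hence so are the hemispheres over them in hyperbolic $3$-space. A geodesic from the first hemisphere to the last therefore meets all the others in order. For $d>1$ the corresponding submanifolds do not separate the space, and Section 3 gives a different argument. Increasing indefinite forms are the subject of Potapov's theory \cite{Po,AD}, and Wojtkowski \cite{Wo} used them for lower bounds on growth. Estimates of Weyl functions by the hyperbolic metric, in the spirit of \eqref{max}, appear in \cite{FHS}.

\section{Preliminaries}

We identify a Hermitian matrix $F$ with the form $F(u)=u^*Fu$. For a subspace $E$, the determinant $\det(F|E)$ is taken in a fixed basis of $E$.

The function $\delta$ is invariant under $G\mapsto W^*GW$. It is a metric on the positive definite matrices, and for absolutely continuous curves
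\begin{equation}\label{len}
\delta(G(t_0),G(t_1))\le\int_{t_0}^{t_1}|\dot G|_G\,dt,\qquad
|\dot G|_G:=\tfrac12\|G^{-1/2}\dot GG^{-1/2}\|_1,
\end{equation}
see \cite[Section 6.4]{Bh}. Since $\ell(W)=\delta(I,W^*W)$, we have $\ell(W^{-1})=\ell(W)$ and $\ell(W_1W_2)\le\ell(W_1)+\ell(W_2)$.

We also need the geometric mean $X\#S$ of $X,S>0$. It is the unique positive definite solution $G$ of $GS^{-1}G=X$. It is smooth and increasing in both arguments, see \cite[Section 4.1]{Bh}.

Let $F$ have signature $(d,d)$. Following Hermite and Siegel, we call $G>0$ a \emph{majorant} of $F$ if $GF^{-1}G=F$. In a basis with $G=I$ this means $F^2=I$. Hence
\begin{equation}\label{maj}
-G\le F\le G,\qquad\det G=|\det F|,
\end{equation}
and $G=-F$ on some subspace of dimension $d$. The matrix $|F|$ is a majorant, and $\M$ is the set of majorants of $j$.

The elements of $\M$ are the matrices $e^X$ with $X=X^*$ and $Xj=-jX$. In particular $G^{1/2}jG^{1/2}=j$ for $G\in\M$. Differentiating $GjG=j$ shows that $G^{-1/2}\dot GG^{-1/2}$ anticommutes with $j$, as was used in \eqref{lag}. For $G_0,G_1\in\M$ we have $G_0^{-1/2}G_1G_0^{-1/2}=e^X\in\M$. So the eigenvalues of $G_0^{-1}G_1$ come in reciprocal pairs, and $G_0^{1/2}e^{tX}G_0^{1/2}$, $0\le t\le1$, is a path from $G_0$ to $G_1$ of constant speed $\delta(G_0,G_1)$.

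For $H\ge0$ we have
\begin{equation}\label{sig}
\sigma(H)=\inf_{G\in\M}\tr(G^{-1}H).
\end{equation}
Indeed, with $\tilde H=G^{-1/2}HG^{-1/2}$ the matrices $j\tilde H$ and $jH$ are similar, so $\sigma(H)\le\|j\tilde H\|_1=\tr(G^{-1}H)$. If $H>0$, simultaneous diagonalization gives
\begin{equation}\label{diag}
H=U^*\Lambda U,\qquad U^*jU=j,
\end{equation}
where $\Lambda$ is diagonal and contains the moduli of the eigenvalues of $jH$. The infimum is then attained at $G_H:=U^*U=j\operatorname{sgn}(jH)$. The singular case follows by passing to $H+\eps I$.

For an indeterminate moment problem put $\xi_n=(P_n(0),-Q_n(0))^T$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By \cite[Section 2]{BS2},
$$
N(z)=\cdots(I+zJ\xi_1\xi_1^T)(I+zJ\xi_0\xi_0^T)J^{-1}.
$$
Each factor equals $\exp(zJ\xi_n\xi_n^T)$, and $iJ$ is unitarily equivalent to $j$. Up to unitary factors, $N(z)$ is therefore $W(1,z)$ for a definite integrable step function $H$.

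Finally we recall the theorem of Valiron and Titchmarsh \cite[Chapter 4]{Boas}. Let $f(z)=\prod(1+z/\lambda_n)$ with $\lambda_n>0$, and let $0<\kappa<1$, $\Delta>0$. The number of $\lambda_n\le r$ is $\sim\Delta r^\kappa$ if and only if $\log f(r)\sim\pi\Delta r^\kappa/\sin(\pi\kappa)$. In that case $\log|f(re^{i\theta})|/\log f(r)\to\cos(\kappa\theta)$ for $|\theta|<\pi$.

\section{Some lemmas about increasing forms}

All forms $F$ in this section have signature $(d,d)$. A splitting $\C^{2d}=E_+\oplus E_-$ is \emph{adapted} to $F$ if $F$ is positive definite on $E_+$ and negative definite on $E_-$. The two subspaces need not be $F$-orthogonal.

\begin{lem}\label{lem1}
If the splitting is adapted to $F$, then $F$ has exactly one majorant of the form $G=G_+\oplus G_-$. It depends smoothly on $F$. When $F$ increases and the splitting stays adapted, $G_+$ increases and $G_-$ decreases.
\end{lem}

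\begin{proof}
Write $F=\left(\begin{smallmatrix}X&Y\\Y^*&-Z\end{smallmatrix}\right)$ with $X,Z>0$. In suitable bases of $E_\pm$ we have $X=Z=I$ and $Y$ real and diagonal. Then $F$ is a direct sum of blocks $\left(\begin{smallmatrix}1&\beta\\\beta&-1\end{smallmatrix}\right)$, and such a block has the majorant $\sqrt{1+\beta^2}\,I$. This proves existence.

The diagonal blocks of $F^{-1}$ are $S^{-1}$ and $-T^{-1}$, where
$$
S=X+YZ^{-1}Y^*,\qquad T=Z+Y^*X^{-1}Y.
$$
So $GF^{-1}G=F$ forces $G_+=X\#S$ and $G_-=Z\#T$, which gives uniqueness and smoothness. We have
$$
S(u)=\max_{u'\in E_-}F(u+u'),\qquad T(u')=-\min_{u\in E_+}F(u+u').
$$
Thus $X$ and $S$ increase with $F$, while $Z$ and $T$ decrease. The monotonicity of the geometric mean finishes the proof.
\end{proof}

Let one splitting be adapted to all members of an increasing family $(F_t)$, and let $G_t$ be the majorants of Lemma~\ref{lem1}. For $t_0\le t_1$ the eigenvalues of $G_{t_0}^{-1}G_{t_1}$ are $\ge1$ on $E_+$ and $\le1$ on $E_-$. Hence
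\begin{equation}\label{add}
\delta(G_{t_0},G_{t_1})=\Gamma(t_1)-\Gamma(t_0),\qquad
\Gamma(t):=\frac12\log\frac{\det(G_t|E_+)}{\det(G_t|E_-)}.
\end{equation}
If $F_t$ is absolutely continuous, so is $G_t$, and in the same way $|\dot G|_G=\dot\Gamma$.

\begin{lem}\label{lem2}
Let $F_1-F_0$ be positive definite, and let $G_0,G_1$ be majorants of $F_0,F_1$. Let $E_+$ and $E_-$ be spanned by the eigenvectors of $G_0^{-1}G_1$ with eigenvalues $>1$ and $<1$ respectively. Then $E_+\oplus E_-$ is a splitting adapted to every $F$ with $F_0\le F\le F_1$.
\end{lem}

\begin{proof}
The eigenvalues increase along the segment from $F_0$ to $F_1$, and the end points have the same signature. So every $F$ on the segment is invertible, and the derivative $-F^{-1}(F_1-F_0)F^{-1}$ of $F^{-1}$ is negative definite. Hence $F_1^{-1}<F_0^{-1}$.

Choose a basis with $G_0=I$. Then $F_0^{-1}=F_0$, and
$$
F_0<F_1=G_1F_1^{-1}G_1<G_1F_0G_1<G_1F_1G_1.
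$$
Thus $F_k(u)<F_k(G_1u)$ for $u\ne0$ and $k=0,1$. In particular $1$ is not an eigenvalue of $G_1$. For $0\neq u\in E_+$ the numbers $F_0(G_1^{-n}u)$ decrease strictly to $0$, so $F_0(u)>0$. For $0\ne u\in E_-$ the numbers $F_1(G_1^nu)$ increase strictly to $0$, so $F_1(u)<0$.
\end{proof}

\begin{prop}\label{geo}
Let $(F_t)$ be an increasing family, discrete or continuous, with first member $F_0$ and last member $F_1>F_0$. Given majorants $G_0,G_1$ of $F_0,F_1$, there are majorants $G_t$ of the intermediate forms such that
$$
\delta(G_{t_0},G_{t_1})+\delta(G_{t_1},G_{t_2})=\delta(G_{t_0},G_{t_2}),\quad t_0\le t_1\le t_2.
$$
If $F_t$ is absolutely continuous, so is $G_t$, and $\int|\dot G|_G\,dt=\delta(G_0,G_1)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem1} with the splitting of Lemma~\ref{lem2}. The spaces $E_\pm$ are orthogonal for both $G_0$ and $G_1$, so by uniqueness the resulting family has the prescribed ends. Now use \eqref{add}.
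\end{proof}

\section{Results about moment problems}

{\it Proof of Theorem~\ref{main1}.} For $u\in\C^2$ put $r_n=u_1P_n(z)+u_2Q_n(z)$ and $(X_n,Y_n)=(b_{n-1}r_n,r_{n-1})$. Then $(X_0,Y_0)=(u_1,-u_2)$, and \eqref{rec} becomes
\begin{equation}\label{step}
X_{n+1}=(z-a_n)Y_{n+1}-b_{n-1}Y_n,\qquad Y_{n+1}=X_n/b_{n-1}.
\end{equation}
This substitution has determinant $1$. So the forms $F_n(u)=2\Im(X_n\overline{Y_n})$ have determinant $-1$, and
$$
F_{n+1}(u)=F_n(u)+2y|r_n|^2,\qquad\tr F_0=0.
$$
Consequently $F_k$ has the eigenvalues $e^{\A_k}$ and $-e^{-\A_k}$, where $\A_k$ is defined like $\A(z)$ with the sum restricted to $n<k$. Also $F_k>F_0$ for $k\ge2$.

The positive definite forms of determinant $1$ are
$$
g_{p,q}(X,Y)=q^{-1}|X-pY|^2+q|Y|^2,\quad p\in\C,\ q>0.
$$
Computing the trace of $g_{p,q}^{-1}g_{p',q'}$ gives
\begin{equation}\label{h3}
\cosh\delta(g_{p,q},g_{p',q'})=1+\frac{|p-p'|^2+(q-q')^2}{2qq'}.
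\end{equation}
The majorants of $2\Im(X\overline Y)$ are the forms $g_{p,q}$ with $p$ real. For $\zeta=p+iq\in\C^+$ such a form equals
$$
g_\zeta(X,Y)=\frac{|X-\zeta Y|^2+|X-\bar\zeta Y|^2}{2\Im\zeta}.
$$
This expression shows that a real substitution of determinant $1$ acts on $\zeta$ by the corresponding M\"obius map.

Sequences $(\zeta_n)$ with $\zeta_0=i$ thus correspond to sequences of majorants $G_n=g_{\zeta_n}(X_n,Y_n)$ of $F_n$ with $G_0=I$. By \eqref{step}, the substitution from $(X_n,Y_n)$ to $(X_{n+1}-iyY_{n+1},Y_{n+1})$ is real, with M\"obius map $\phi_n$. Therefore
$$
G_n=g_{p,q}(X_{n+1},Y_{n+1}),\qquad p=\Re\phi_n(\zeta_n)+iy,\quad q=\Im\phi_n(\zeta_n).
$$
By \eqref{h3}, the $n$th term of \eqref{min} equals $\delta(G_n,G_{n+1})$.

By \eqref{maj} we have $\|G_k\|\ge e^{\A_k}$, so $\delta(I,G_k)\ge\A_k$. The triangle inequality shows that every series in \eqref{min} has sum at least $\A(z)$. If $\A(z)<\infty$, then $F_k$ converges to a form $F_\infty$ of determinant $-1$, and $\delta(I,|F_\infty|)=\A(z)$. Proposition~\ref{geo} with the ends $I$ and $|F_\infty|$ gives a sequence whose partial sums are at most $\A(z)$. This proves \eqref{min}.

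Let now $w_0,\ldots,w_k\in\C^+$, and let $(\zeta_n)$ be a minimizing sequence. For fixed $n$ choose $u$ with $X_n/Y_n=w_n$. Then $X_{n+1}/Y_{n+1}=w':=\phi_n(w_n)+iy$, and
$$
\frac{G_n(u)}{F_n(u)}=\cosh\dist(\zeta_n,w_n),\qquad
\frac{G_{n+1}(u)}{F_{n+1}(u)}=\cosh\dist(\zeta_{n+1},w'),
$$
$$
\frac{F_{n+1}(u)}{F_n(u)}=1+\frac y{\Im\phi_n(w_n)}.
$$
Put $\beta_n=\log\cosh\dist(\zeta_n,w_n)$. Since $\log\cosh$ has Lipschitz constant $1$,
$$
\delta(G_n,G_{n+1})\ge\log\frac{G_{n+1}(u)}{G_n(u)}
\ge\log\Big(1+\frac y{\Im\phi_n(w_n)}\Big)-\dist(w_{n+1},w')+\beta_{n+1}-\beta_n.
$$
We sum over $n<k$ and use $\beta_k\ge0$ and $e^{\beta_0}=(1+|w_0|^2)/(2\Im w_0)$. It follows that \eqref{max} is at most $\A(z)$.

Finally, let $k\ge2$ and let $u$ be a unit eigenvector of $F_k$ for $e^{\A_k}$. Lemma~\ref{lem2} with the majorants $I$ and $|F_k|$ gives $F_0(u)>0$. So $w_n=X_n/Y_n\in\C^+$ for all $n$, and for this choice \eqref{max} equals $\log F_k(u)=\A_k$. $\quad\square$

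\section{Results about canonical systems}

Put $F_t=W(t,z)^*jW(t,z)$. By \eqref{can}, $\dot F=2yW^*HW$, so $F_t$ increases when $y\ge0$. If $y>0$ and $\int_0^LH\,dt>0$, then $F_L>F_0$. Indeed, $HWu=0$ a.e.\ implies that $Wu$ is constant, and then $u=0$.

The map $G\mapsto\hat G=W^*GW$ takes the paths onto the absolutely continuous families of majorants of $F_t$. With $\tilde H=G^{-1/2}HG^{-1/2}$, we get from $jG^{1/2}=G^{-1/2}j$ that
$$
\frac{d\hat G}{dt}=W^*G^{1/2}\big(G^{-1/2}\dot GG^{-1/2}+i\bar z\tilde Hj-izj\tilde H\big)G^{1/2}W.
$$
The matrix in parentheses is twice the matrix in \eqref{lag}. Hence, for all $z\in\C$,
\begin{equation}\label{speed}
|d\hat G/dt|_{\hat G}=\La_z(G).
\end{equation}

\medskip
{\it Proof of Theorem~\ref{main2}.} The boundary conditions mean that $\hat G$ starts at $I$ and ends at $W(L,z)^*W(L,z)$. These matrices have distance $\ell(W(L,z))$. By \eqref{len} and \eqref{speed} every integral is at least this distance, and Proposition~\ref{geo} gives a path with equality. $\quad\square$

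\medskip
Write $\alpha=\tr(G^{-1}H)$ and $v=|\dot G|_G=2\|V\|_1$. Then
\begin{equation}\label{point}
y\alpha\le\La_z(G)\le|z|\alpha+v,\qquad \La_{iy}(G)\ge\sqrt{y^2\alpha^2+v^2}.
\end{equation}
The upper bound is the triangle inequality. For the lower bounds take the trace of the matrix in \eqref{lag} against $j$, respectively against the unitary matrices $\left(\begin{smallmatrix}I\cos\vartheta&O\sin\vartheta\\O^*\sin\vartheta&-I\cos\vartheta\end{smallmatrix}\right)$, where $O$ is the unitary factor in the polar decomposition of $V$.

\medskip
{\it Proof of Theorem~\ref{main3}.} Let $G=G_k$ on $(t_{k-1},t_k)$. On this interval $\hat G$ has speed at most $|z|\tr(G_k^{-1}H)$, and at $t_k$ it jumps by $\delta(G_k,G_{k+1})$. This gives the last inequality.

For the first, let $G$ be a minimizing path for $z=ir$. By \eqref{point},
$$
\int_0^L(r\alpha+v)\,dt\le\sqrt2\,\ell(W(L,ir)).
$$
Take $G_k=G(t_k)$ in the definition of $K(r)$. The second sum is at most $\int v\,dt$, and the first term tends to $r\int\alpha\,dt$ as the mesh tends to $0$. $\quad\square$

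\medskip
As a consequence we recover the Krein--de Branges formula
\begin{equation}\label{kdb}
\lim_{y\to\infty}y^{-1}\ell(W(L,iy))=\int_0^L\sigma(H)\,dt.
\end{equation}
The lower bound follows from Theorem~\ref{main2}, \eqref{sig} and \eqref{point}. By Theorem~\ref{main3} and \eqref{sig}, the upper limit is at most $\sum_k\sigma(\int_{t_{k-1}}^{t_k}H\,dt)$ for every partition. These sums tend to $\int\sigma(H)\,dt$, because the averages of $H$ converge to $H$ in $L^1$, and $\sigma$ is continuous, homogeneous and bounded by the trace.

\medskip
{\it Proof of Corollary~\ref{cor}.} The Christoffel--Darboux formula gives
$$
y\sum|P_n(z)|^2=|D|^2\Im(B/D),\qquad y\sum|Q_n(z)|^2=|C|^2\Im(A/C),
$$
and $B/D$, $A/C$, $-C/D$ are non-constant Pick functions, see \cite{Ak}. On a ray in $\C^+$, the modulus and the imaginary part of such a function lie between positive multiples of $|z|^{-1}$ and $|z|$ for $|z|\ge1$. So on each ray
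$$
\log|f(z)|=\tfrac12\A(z)+O(\log|z|),\qquad f=A,B,C,D.
$$
Theorem~\ref{main3} gives
$$
\log\|N(z)\|\le\sqrt2\,\log\|N(i|z|)\|,\quad z\in\C.
$$
These two facts yield the formulas for $\rho$ and $h$ and the inequalities in (ii). If $\tau<\infty$, then $h$ is continuous and even with maximum $\tau$. If $\tau=\infty$, then $h(\pi/2)=\infty$. This proves (i).

For (iii) write $|D(ir)|^2=D'(0)^2r^2\prod(1+r^2/\lambda^2)$, the product being over the non-zero zeros, and apply the theorem of Valiron and Titchmarsh in the variable $r^2$. The sharpness of $\sqrt2$ is shown in Section 7. $\quad\square$

\section{On Szeg\H{o}'s condition}

If $f$ is an analytic $d\times d$ matrix function on $\C^+$ with $\|f(z)\|<1$, then $\log\det(I+f)$ has bounded imaginary part. Hence $\log|\det(I+f)|$ is the Poisson integral of its boundary values.

For a Weyl function, definiteness gives $\|s(z)\|<1$, and
$$
\Im m=(I-s^*)^{-1}(I-s^*s)(I-s)^{-1}.
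$$
It follows that $\K_m(z)$ equals
$$
\K[s]:=\log\det\big(I-s(z)^*s(z)\big)-\int\log\det(I-s^*s)\,d\omega_z.
$$
The function $s\mapsto\log\det(I-s^*s)$ is concave on the contractions, so $\K[s]\ge0$ by Jensen's inequality.

Suppose that contractive analytic functions $s_n$ converge locally uniformly to $s$, where $\|s(z)\|<1$. Their boundary values converge weakly in $L^2(\omega_z)$. The functional $-\int\log\det(I-s^*s)\,d\omega_z$ is convex and, by Fatou's lemma, lower semicontinuous in norm. It is therefore weakly lower semicontinuous, and
\begin{equation}\label{lsc}
\K[s]\le\liminf\K[s_n].
\end{equation}

\begin{lem}\label{lem3}
Assume $\int_0^LH\,dt>0$, and let $s_L$ be a contractive analytic $d\times d$ matrix function on $\C^+$. Define $s$ and $X$ by
\begin{equation}\label{lft}
W(L,\cdot)^{-1}\binom{s_L}{I}=\binom sIX.
\end{equation}
Fix $z\in\C^+$ and let $E$ be the range of $\binom{s(z)}I$. If $\|s_L(z)\|=1$, then $\K[s]=\infty$. Otherwise
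\begin{equation}\label{sum}
\K[s]=\K[s_L]+\log\frac{\det(-F_0|E)}{\det(-F_L|E)}+\log|\det W(L,z)|-y\int_0^L\sigma(H)\,dt.
\end{equation}
\end{lem}

\begin{proof}
Put $R=W(L,\cdot)^{-1}$. In the closed upper half-plane $R^*jR\le j$. Thus $R(u_1,u_2)=(u_3,u_4)$ implies $|u_3|^2+|u_2|^2\le|u_1|^2+|u_4|^2$. So $R_{22}$ is invertible, and the map $(u_1,u_4)\mapsto(u_3,u_2)$ is a contraction. Its matrix is the Potapov--Ginzburg transform
$$
\begin{pmatrix}\Sigma&\chi_1\\-\chi_2&R_{22}^{-1}\end{pmatrix},\quad\text{where}\quad
R=\begin{pmatrix}I&\chi_1\\0&I\end{pmatrix}\begin{pmatrix}\Sigma&0\\0&R_{22}\end{pmatrix}\begin{pmatrix}I&0\\\chi_2&I\end{pmatrix}.
$$
All four blocks of the transform are contractions, and $\|\chi_2\|<1$ because $R_{22}^{-1}$ is invertible.

The function $\log|\det R_{22}|$ is non-negative, harmonic, and continuous up to $\R$. It is therefore the Poisson integral of its boundary values plus $\gamma y$ for a constant $\gamma$. By the factorization of $R$,
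$$
\ell(W)=\log|\det R_{22}|-\log|\det\Sigma|+O(1)=2\log|\det R_{22}|+\log|\det W|+O(1).
$$
Since $\log|\det W|=y\int_0^L\tr(jH)\,dt$, formula \eqref{kdb} gives
$$
2\gamma y=y\int_0^L\sigma(H)\,dt-\log|\det W(L,z)|.
$$

We have $X=R_{22}(I+\chi_2s_L)$, so $\log|\det X(z)|=\int\log|\det X|\,d\omega_z+\gamma y$. On $\R$ we have $R^*jR=j$, hence $I-s_L^*s_L=X^*(I-s^*s)X$. Therefore
$$
\K[s]=\log\det\big(X^*(I-s^*s)X\big)(z)-2\gamma y-\int\log\det(I-s_L^*s_L)\,d\omega_z.
$$
If $\|s_L(z)\|=1$, the integral is $-\infty$ by Jensen's inequality. Otherwise note that, in the basis of $E$ given by the columns of \eqref{lft}, the forms $-F_0$ and $-F_L$ have the matrices $X^*(I-s^*s)X$ and $I-s_L^*s_L$. This gives \eqref{sum}.
\end{proof}

{\it Proof of Theorem~\ref{main4}.} The integrand is non-negative by \eqref{sig} and \eqref{point}. Below $L$ is so large that Lemma~\ref{lem3} applies. For every path, $\det\hat G_L/\det\hat G_0=|\det W(L,z)|^2$.

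Let $m$ be a Weyl function with $\K[s]<\infty$. A $j$-non-positive subspace of dimension $d$ is the graph of a contraction, so $s$ has the form \eqref{lft} for each $L$. By Lemma~\ref{lem3}, all the forms $F_t$ are negative definite on $E_-:=E$. Let $E_+$ be the $F_0$-orthogonal complement of $E$. This splitting is adapted to all $F_t$, and Lemma~\ref{lem1} defines a path $G$ on $[0,\infty)$.

On $E$ we have $\hat G_0=-F_0$ by the choice of $E_+$, and $\hat G_L\ge-F_L$ by \eqref{maj}. Using \eqref{add}, \eqref{speed} and \eqref{sum} we get
\begin{align*}
\int_0^L\La_z(G)\,dt&=\log|\det W(L,z)|+\log\frac{\det(\hat G_0|E)}{\det(\hat G_L|E)}\\
&\le\log|\det W(L,z)|+\log\frac{\det(-F_0|E)}{\det(-F_L|E)}
\le\K[s]+y\int_0^L\sigma(H)\,dt.
\end{align*}
Letting $L\to\infty$ shows that the integral in the theorem is at most $\K[s]$ for this path.

Conversely, let $G$ be any path. Let $E$ be a $d$-dimensional subspace on which $\hat G_L=-F_L$. Choose a constant $s_L$ such that $W(L,z)E$ is the range of $\binom{s_L}I$. Then $\|s_L\|<1$ and $\K[s_L]=0$. Let $s^{(L)}$ be given by \eqref{lft}. If $\mu_k$ are the eigenvalues of $\hat G_0^{-1}\hat G_L$, then \eqref{maj} and Cauchy's interlacing theorem give
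$$
\log\frac{\det(-F_0|E)}{\det(-F_L|E)}\le\log\frac{\det(\hat G_0|E)}{\det(\hat G_L|E)}
\le\sum_{\mu_k<1}\log\frac1{\mu_k}.
$$
The last sum equals $\delta(\hat G_0,\hat G_L)-\log|\det W(L,z)|$. By \eqref{sum}, \eqref{len} and \eqref{speed},
$$
\K[s^{(L)}]\le\int_0^L\big(\La_z(G)-y\sigma(H)\big)\,dt.
$$
The function $s^{(L)}$ satisfies the condition for a Weyl function for $t\le L$. By Montel's theorem a subsequence converges as $L\to\infty$, and the limit $s$ defines a Weyl function. By \eqref{lsc}, $\K[s]$ is at most the integral over $[0,\infty)$.

The two infima are therefore equal. The one over $m$ is attained by Montel's theorem and \eqref{lsc}, and the first part of the proof then gives a minimizing path. $\quad\square$

\medskip
{\it Proof of Theorem~\ref{main5}.} By \eqref{diag}, $H\ge c_1G_H\ge\pm c_1j$. If a solution $Y=Wu$ satisfies $\int_0^\infty Y^*HY\,dt<\infty$, then $F_t(u)$ is increasing and integrable, hence non-positive. So these $u$ form a space of dimension at most $d$. It contains the range of $\binom{s(z)}I$ for every Weyl function, which proves uniqueness.

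Below, $c$ denotes constants depending only on $d,c_1,c_2$. For $G_0,G_1\in\M$ let $e^{\pm x_k}$, $x_k\ge0$, be the eigenvalues of $G_0^{-1}G_1$, and put
$$
\psi(G_0,G_1)=\tr(G_0^{-1}G_1)-2d=2\sum_{k=1}^d(\cosh x_k-1).
$$
Since $\delta=\sum x_k$, we have $\delta^2\le d\psi$, and $\psi\le2\delta^2$ when $\delta\le2$. We claim that
\begin{equation}\label{quasi}
\psi(G_1,G_2)\le c\big(\psi(G_0,G_2)+\delta(G_0,G_1)^2\big)\quad\text{if }\delta(G_0,G_1)\le1.
\end{equation}
If $\delta(G_0,G_2)\le1$, this follows from the triangle inequality. Otherwise use $\psi(G_0,G_2)\ge1/d$ and $\tr(G_1^{-1}G_2)\le e\tr(G_0^{-1}G_2)$.

In the notation of \eqref{diag}, $\tr(G^{-1}H)-\sigma(H)=\tr((UG^{-1}U^*-I)\Lambda)$. The matrix $UG^{-1}U^*$ lies in $\M$, so its diagonal entries are $\ge1$. Hence
\begin{equation}\label{comp}
c_1\psi(G,G_H)\le\tr(G^{-1}H)-\sigma(H)\le c_2\psi(G,G_H).
\end{equation}
Let $e_n$ be the $n$th term of the series in the theorem. By \eqref{sig},
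$$
e_n=\min_{G\in\M}\int_n^{n+2}\big(\tr(G^{-1}H)-\sigma(H)\big)\,dt.
$$

Suppose that the logarithmic integral is finite. By Theorem~\ref{main4} with $z=i$ and by \eqref{point}, there is a path for which the numbers
$$
\eps_n=\int_n^{n+2}\big(\sqrt{\alpha^2+v^2}-\sigma(H)\big)\,dt
$$
are summable. By \eqref{comp}, $\int_n^{n+2}\psi(G,G_H)\,dt\le\eps_n/c_1$. Put $S=\int_n^{n+2}\sigma(H)\,dt\le4dc_2$ and $l_n=\int_n^{n+2}v\,dt$. Minkowski's inequality gives $S^2+l_n^2\le(S+\eps_n)^2$, so $l_n^2\le c\eps_n$ for large $n$. On $[n,n+2]$ we have $\delta(G(t),G(n))\le l_n$. Using $G(n)$ as a trial matrix, we get $e_n\le c\eps_n$ for large $n$ from \eqref{quasi} and \eqref{comp}.

Conversely, suppose that $\sum e_n<\infty$, and let $G_n$ attain the minimum $e_n$. Integrating
$$
\delta(G_n,G_{n+1})^2\le2d\big(\psi(G_n,G_H)+\psi(G_{n+1},G_H)\big)
$$
over $[n+1,n+2]$ gives $\delta(G_n,G_{n+1})^2\le c(e_n+e_{n+1})$. On $[n,n+1]$ let $G$ run from $G_n$ to $G_{n+1}$ with constant speed $\delta(G_n,G_{n+1})$. Then $v^2$ is integrable, and so is $\alpha-\sigma(H)$, by \eqref{quasi} and \eqref{comp}.

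Let $M$ be the matrix in \eqref{lag} for $z=i$, and put $T=H_{11}\oplus H_{22}$. From $H\ge\pm c_1j$ we get $T\ge c_1I$. The Cauchy--Schwarz inequality gives
$$
\La_i(G)=\tr|M|\le\tfrac12\tr(T+T^{-1}M^2)\le\alpha+\frac{v^2}{4c_1}.
$$
So $\La_i(G)-\sigma(H)$ is integrable, and $\K_m(i)<\infty$ by Theorem~\ref{main4}. $\quad\square$

\section{On Valent's conjecture}

We illustrate Theorem~\ref{main1} on the moment problems which led to the question.

\begin{prop}\label{val}
Let $a_n=0$, and let $(b_n)$ be increasing with $\inf_{n\ge1}b_n/n^c>0$ for some $c>1$. Assume that $\sum|\log(b_{n-1}b_{n+1}/b_n^2)|<\infty$, as is the case for log-concave sequences. Then
$$
\A(iy)=2\sum_{n=0}^\infty\arsinh\frac{y}{2b_n}+O(\log y),\quad y\to\infty.
$$
\end{prop}

\begin{proof}
In \eqref{min} take $\zeta_n=iq_n$ with $q_n=\sqrt{b_{n-2}b_{n-1}}$ for $n\ge1$. Then $\phi_n(\zeta_n)=ib_{n-1}^2/q_n$. By \eqref{h3} and the triangle inequality through $g_{iy,q_{n+1}}$, the $n$th term is at most
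$$
\frac12\Big|\log\frac{b_{n-2}b_n}{b_{n-1}^2}\Big|+2\arsinh\frac y{2b_{n-1}},\quad n\ge1.
$$
The term with $n=0$ is $O(\log y)$. This gives the upper bound.

In \eqref{max} take $w_n=i\big(y/2+\sqrt{y^2/4+b_{n-1}^2}\big)$, so that $\phi_n(w_n)+iy=w_n$. The logarithm in the $n$th term equals $2\arsinh(y/(2b_{n-1}))$, and the distance equals $|\log(w_{n+1}/w_n)|$. Let $k$ be the first index with $b_k>y^{c/(c-1)}$. By monotonicity the distances add up to $O(\log y)$, and the last term of \eqref{max} is $O(\log y)$ as well. Finally $\sum_{n\ge k}y/b_n=O(1)$, and the term of the series with $n=k-1$ is $O(\log y)$.
\end{proof}

For $b_n=(n+1)^c$, comparison with an integral gives $\frac12\A(iy)=\tau y^{1/c}+O(\log y)$, where
$$
\tau=\int_0^\infty\arsinh\frac1{2t^c}\,dt=\int_0^\infty(2\sinh u)^{-1/c}\,du=\frac12B\Big(\frac1{2c},1-\frac1c\Big)
$$
and $B(\cdot,\cdot)$ is the Beta function. In a symmetric problem $C$ is even with real zeros, so its maximum modulus is attained on the imaginary axis. Hence $\tau$ is the type. This is the value predicted in \cite{BS2}, where Valent's conjecture about type is reduced to this case, and first proved by Bochkov \cite{Bo}.

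The associated Stieltjes problem has the $C$-function $C(\sqrt z)$, see \cite[Section 3]{BS2}. This function has positive zeros, and the logarithm of its value at $-r$ is $\sim\tau r^{1/(2c)}$. By the theorem of Valiron and Titchmarsh its indicator is $\tau\cos((\theta-\pi)/(2c))$. Therefore
$$
\frac{\tau}{h(\pi/2)}=\frac1{\cos(\pi/(4c))}\to\sqrt2,\quad c\to1,
$$
which shows that the constant in Corollary~\ref{cor}\,(ii), and hence the one in Theorem~\ref{main3}, cannot be lowered.

\begin{thebibliography}{99}
\bibitem{Ak} N.~I.~Akhiezer, \emph{The Classical Moment Problem and Some Related Questions in Analysis}, Oliver and Boyd, 1965.
\bibitem{AD} D.~Z.~Arov and H.~Dym, \emph{$J$-Contractive Matrix Valued Functions and Related Topics}, Cambridge University Press, 2008.
\bibitem{BP} C.~Berg and H.~L.~Pedersen, On the order and type of the entire functions associated with an indeterminate Hamburger moment problem, Ark. Mat. 32 (1994).
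\bibitem{BS1} C.~Berg and R.~Szwarc, On the order of indeterminate moment problems, Adv. Math. 250 (2014).
\bibitem{BS2} C.~Berg and R.~Szwarc, Symmetric moment problems and a conjecture of Valent, arXiv:1509.06540.
\bibitem{BD1} R.~V.~Bessonov and S.~A.~Denisov, A spectral Szeg\H{o} theorem on the real line, Adv. Math. 359 (2020).
\bibitem{BD2} R.~V.~Bessonov and S.~A.~Denisov, De Branges canonical systems with finite logarithmic integral, Anal. PDE 14 (2021).
\bibitem{Bh} R.~Bhatia, \emph{Positive Definite Matrices}, Princeton University Press, 2007.
\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{Bo} I.~Bochkov, Polynomial birth--death processes and the second conjecture of Valent, arXiv:1712.03571.
\bibitem{DEY} D.~Damanik, B.~Eichinger and P.~Yuditskii, Szeg\H{o}'s theorem for canonical systems: the Arov gauge and a sum rule, J. Spectr. Theory 11 (2021).
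\bibitem{FHS} R.~Froese, D.~Hasler and W.~Spitzer, Transfer matrices, hyperbolic geometry and absolutely continuous spectrum for some discrete Schr\"odinger operators on graphs, J. Funct. Anal. 230 (2006).
\bibitem{LRW} M.~Langer, J.~Reiffenstein and H.~Woracek, Eigenvalue distribution of canonical systems: trace class and sparse spectrum, arXiv:2412.20124.
\bibitem{Po} V.~P.~Potapov, The multiplicative structure of $J$-contractive matrix functions, Trudy Moskov. Mat. Obshch. 4 (1955).
\bibitem{PW} R.~Pruckner and H.~Woracek, A growth estimate for the monodromy matrix of a canonical system, arXiv:2202.13984.
\bibitem{RW} J.~Reiffenstein and H.~Woracek, Spectral properties of canonical systems: discreteness and distribution of eigenvalues, arXiv:2504.00182.
\bibitem{Ro} R.~Romanov, Order problem for canonical systems and a conjecture of Valent, arXiv:1502.04402.
\bibitem{Wo} M.~P.~Wojtkowski, Monotonicity, $J$-algebra of Potapov and Lyapunov exponents, Proc. Sympos. Pure Math. 69 (2001).
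\end{thebibliography}

\end{document}
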